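\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Mm}{\mathbb{M}^n}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Wh}[1]{W^{[#1]}_{\mathrm{hom}}}
\newcommand{\Qh}[1]{Q^{[#1]}_{\mathrm{hom}}}
\newcommand{\Qhom}{Q_{\mathrm{hom}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\textit{\underline{Step #1.}}}

\begin{document}
\title[Homogenization and linearization for degenerate composites]{The Sharp Moment Condition for the Commutability of Homogenization and Linearization in Finite Elasticity}
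\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic hyperelastic composites whose moduli lie between two measurable weights $\lambda$ and $\Lambda$, which may degenerate and blow up. We prove that homogenization and linearization commute at the identity if
\[
\sum_{q=1}^\infty\big(\|\lambda^{-1}\|_{L^q}\|\Lambda\|_{L^q}\big)^{-1/2}=\infty .
\]
This extends the theorem of M\"uller and Neukamm, in which $\lambda$ and $\Lambda$ are constants. The condition is sharp in every dimension $n\ge2$: for any moment bounds with a convergent series there is a composite whose homogenized energy has no quadratic expansion at the identity. We also bound the remainder in terms of the partial sums of the series, uniformly in the microstructure, and show that this bound is optimal up to constants in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $Y:=[0,1)^n$. A periodic hyperelastic composite is described by the energy $\int_\Omega W(x/\varepsilon,\nabla u)\,dx$, where $W:\Rr^n\times\Mm\to[0,\infty]$ is a Borel function that is $Y$-periodic in its first variable. Under standard growth conditions of order $p$, A.~Braides \cite{Br} and S.~M\"uller \cite{Mu} identified the density of the $\Gamma$-limit for $\varepsilon\to0$ as
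\[
\Wh p(F):=\inf_{k\in\Nn}\inf\Big\{\fint_{kY}W(y,F+\nabla\varphi)\,dy:\ \varphi\in W^{1,p}_\per(kY;\Rr^n)\Big\}.
\]
For a non-negative quadratic integrand $Q$ one cell suffices, and we set
\[
\Qh p(G):=\inf\Big\{\int_YQ(y,G+\nabla\varphi)\,dy:\ \varphi\in W^{1,p}_\per(Y;\Rr^n)\Big\},\qquad \Qhom:=\Qh1 .
\]
We take these formulas as definitions for all $p\in[1,\infty]$. Both quantities are non-decreasing in $p$.

S.~M\"uller and S.~Neukamm \cite[Theorem~1.1]{MN} showed that \emph{homogenization and linearization commute at the identity}:
\begin{equation}\label{eq:comm}
\Wh p(\id+G)=\Qhom(G)+o(|G|^2)\qquad\text{as }G\to0 .
\end{equation}
They assume that $W(y,F)\ge\frac1a\dist^2(F,SO(n))$ and that $W(y,\id+G)=Q(y,G)+o(|G|^2)$ uniformly in $y$, with a bounded quadratic form $Q$. A.~Gloria and S.~Neukamm \cite{GN} removed the periodicity assumption and made the expansion quantitative. M.~Jesenko and B.~Schmidt \cite{JS} treated several wells, and S.~Neukamm and K.~Richter \cite{NR} treated prestrain. For regular microstructures, S.~Neukamm and M.~Sch\"affner \cite{NS1,NS2} obtained commutability in a neighborhood of $SO(n)$. In all these results the ellipticity bounds are uniform in $y$. Some non-degeneracy is needed, as a perforated and prestressed example in \cite[Section~7]{MN} shows.

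We determine how much degeneracy is admissible. Let $0<\lambda\le1\le\Lambda<\infty$ be measurable $Y$-periodic functions, and let $\omega:[0,\infty)\to[0,\infty]$ be non-decreasing with $\omega(0+)=0$. We write $W\in\mathcal W(\lambda,\Lambda,\omega)$ if there is a measurable, $Y$-periodic family of quadratic forms $Q(y,\cdot)$ such that, for a.e.\ $y$ and all $F,G\in\Mm$,
\begin{gather}
\tag{D1} W(y,F)\ge\lambda(y)\dist^2(F,SO(n)),\\
\tag{D2} Q(y,G)\le\Lambda(y)|G|^2,\qquad |W(y,\id+G)-Q(y,G)|\le\Lambda(y)\,\omega(|G|)\,|G|^2 .
\end{gather}
The relevant quantity turns out to be
\[
S(J):=\sum_{q\in\Nn,\ q\le J}\big(\|\lambda^{-1}\|_{q}\,\|\Lambda\|_{q}\big)^{-1/2},
\]
where $\|\cdot\|_q$ is the norm of $L^q(Y)$ and $1/\infty=0$. Our main hypothesis is
\begin{equation}\tag{C}
S(\infty)=\infty .
\end{equation}

\begin{remarks}
\begin{enumerate}
\item Constant $\lambda$ and $\Lambda$ give the setting of \cite[Theorem~1.1]{MN}. We need neither frame indifference nor an upper bound on $W$ away from $\id$.
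\item Conditions (D1) and (D2) imply $Q(y,G)\ge\lambda(y)|\sym G|^2$.
\item Condition (C) has the form of Carleman's criterion for the Stieltjes moment problem. For bounded $\Lambda$ it holds if $\exp(t\lambda^{-1/2})\in L^1(Y)$ for some $t>0$.
\end{enumerate}
\end{remarks}

\begin{theorem}\label{thm:1}
Let $W\in\mathcal W(\lambda,\Lambda,\omega)$ and $p\in[1,\infty]$.
\begin{enumerate}
\item[a)] If {\rm(C)} holds, then $\Qh p=\Qhom$ and \eqref{eq:comm} is valid.
\item[b)] If $\|\lambda^{-1}\|_{10}\|\Lambda\|_{10}\le K$, then for all $G\in\Mm$ and $J\in\Nn$
\begin{equation}\label{eq:est}
\big|\Wh p(\id+G)-\Qhom(G)\big|\le C|G|^2\Big(e^{-cS(J)}+e^{32J}\omega\big(Ce^{16J}|G|\big)\Big),
\end{equation}
where $c=c(n)>0$ and $C=C(n,K)$.
\item[c)] If in addition $\omega(t)\le Lt^\beta$ for $t\le1/L$, with $L\ge1$ and $0<\beta\le1$, then for $0<|G|\le1/C$
\begin{equation}\label{eq:rate}
\big|\Wh p(\id+G)-\Qhom(G)\big|\le C|G|^2\exp\big(-c\,S(\log\tfrac1{|G|})\big),
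\end{equation}
where now $c=c(n,\beta)>0$ and $C=C(n,K,L,\beta)$.
\end{enumerate}
\end{theorem}

For constant weights the relative error in \eqref{eq:rate} is $|G|^{c\sqrt{\lambda/\Lambda}}$. In the borderline case $\|\lambda^{-1}\|_q\|\Lambda\|_q\sim q^2$ it is a negative power of $\log\frac1{|G|}$.

One might expect that a few finite moments suffice in place of (C). Our second result shows that (C) cannot be weakened at all in terms of moments. We write $H:=e_2\otimes e_2$.

\begin{theorem}\label{thm:2}
Let $a\ge1$, and let $(A_q)$, $(B_q)$ be non-decreasing sequences in $[1,\infty)$ with $\sum_q(A_qB_q)^{-1/2}<\infty$. There are a $Y$-periodic weight $\mu>0$ and a constant $C$ with
\begin{equation}\label{eq:mom}
\|\mu^{-1}\|_q\le CA_q,\qquad\|\mu\|_q\le CB_q\qquad\text{for all }q\in\Nn
\end{equation}
and the following property. Suppose that
\begin{equation}\label{eq:comparable}
\begin{aligned}
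W(y,F)&\ge\tfrac1a\,\mu(y)\dist^2(F,SO(n))&&\text{for all }F,\\
W(y,F)&\le a\,\mu(y)\dist^2(F,SO(n))&&\text{for }|F-\id|\le\tfrac1a .
\end{aligned}
\end{equation}
Then for every $p>2$
\begin{equation}\label{eq:fail}
\liminf_{h\downarrow0}\frac{\Wh p(\id-hH)}{h^2}<\inf_{h>0}\frac{\Wh p(\id+hH)}{h^2}.
\end{equation}
If $(B_q)$ is bounded, then $\mu$ is bounded and \eqref{eq:fail} holds for $p=2$ as well.
\end{theorem}

By \eqref{eq:fail}, the expansion \eqref{eq:comm} does not hold with \emph{any} quadratic form in place of $\Qhom$. Thus commutability holds for all composites with $\|\lambda^{-1}\|_q=O(A_q)$ and $\|\Lambda\|_q=O(B_q)$ if and only if $\sum_q(A_qB_q)^{-1/2}=\infty$.

\begin{remark}
Take $B_q=1$, $A_q=q^2\log^3(q+2)$, $a=1$ and
\[
W(y,F)=\mu(y)\dist^2(F,SO(n))+(|F|-2n)_+^p,\qquad 2\le p<\infty .
\]
This density is frame indifferent and free of prestress and holes. It satisfies every assumption of \cite{MN}, including the growth conditions, except that $\mu$ is not bounded from below. Moreover $\exp(\mu^{-\beta})\in L^1(Y)$ for all $\beta<\frac12$. Nevertheless commutability fails. Note also that for $p>2$ the last term in $W$ makes \eqref{eq:fail} valid for $\Wh1$, whatever $(B_q)$ is.
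\end{remark}

The rate \eqref{eq:rate} is optimal as well, up to the value of the constants. Let
\[
W_0(F):=\Psi(\dist(F,SO(n))),\qquad\Psi(t):=t^2-\frac{t^3}{2+2t}.
\]
The density $\mu(y)W_0(F)$ satisfies (D1) and (D2) with $\lambda=\min\{1,\mu/2\}$, $\Lambda=\max\{1,\mu\}$, $\omega(t)=C(n)t$ and $Q(y,G)=\mu(y)|\sym G|^2$.

\begin{theorem}\label{thm:3}
There is an absolute constant $C$ with the following property. Let $(A_q)$, $(B_q)$ be non-decreasing sequences in $[1,\infty)$ and $0<h\le\frac13$. Then there is a positive, $Y$-periodic weight $\mu$ with finitely many values such that \eqref{eq:mom} holds and $W=\mu W_0$ satisfies, for all $p$,
\[
\Qhom(H)-\frac{\Wh p(\id+hH)}{h^2}\ge\frac1{C\sqrt{A_1}}\exp\Big(-C\sum_{q\le\log(1/h)}(A_qB_q)^{-1/2}\Big).
\]
\end{theorem}

Here the composite depends on $h$, so Theorem~\ref{thm:3} concerns the worst case among all composites with given moment bounds. For an individual composite, (C) is not necessary. Under mild integrability the only possible obstruction is a Lavrentiev gap in the linear cell problem:

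\begin{proposition}\label{prop:gap}
Let $W\in\mathcal W(\lambda,\Lambda,\omega)$ with $\Lambda\in L^1(Y)$ and $\lambda^{-1}\in L^q(Y)$ for some $q>1$. If $h_i\downarrow0$ and $G_i\to G$, then for every $p$ all cluster points of $h_i^{-2}\Wh p(\id+h_iG_i)$ lie in $[\Qh1(G),\Qh\infty(G)]$. In particular, \eqref{eq:comm} holds if $\Qh1=\Qh\infty$.
\end{proposition}

\begin{remark}
The constants in \eqref{eq:est} do not depend on the microstructure, and only finitely many moments enter for each $J$. Hence the estimate applies to periodized samples of a stationary ergodic medium. By the ergodic theorem it persists almost surely for the upper limit as the sample size tends to infinity, with expectations in place of the integrals over $Y$.
\end{remark}

\begin{remark}
By Lemma~\ref{lem:rig} below, (C) implies $\Wh p\ge c\dist^2(\cdot,SO(n))$. So if $W$ also satisfies the growth and Lipschitz conditions of \cite{MN} with $p\ge2$, then $\Wh p$ belongs to the uniformly non-degenerate class considered there, although $W$ need not. The linearization theorem \cite[Theorem~5.1]{MN}, a variant of \cite{DNP}, then applies to the homogenized functional.
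\end{remark}

Several ideas used below come from the study of the Lavrentiev phenomenon. For scalar weighted Sobolev spaces, V.~V.~Zhikov \cite{Z13} proved by Lipschitz truncation that smooth functions are dense if $\liminf_{q}q^{-2}\|\mu\|_q\|\mu^{-1}\|_q<\infty$; see also \cite{ZS}. This condition implies the divergence of the corresponding series. Divergence conditions of a similar kind are known for mappings of finite distortion \cite{KKMOZ}, and the use of singular integrals on truncated gradients is related to \cite{IS}. Our proof of Theorem~\ref{thm:1} averages truncations of both the strain and the stress over many levels, with weights adapted to the contrast.

Contact along Cantor sets is a known source of Lavrentiev gaps \cite{Z98,BDS}. A gap in the linear problem does not by itself tell us how the nonlinear energy behaves. To obtain \eqref{eq:fail} we insert slender struts at all scales, which buckle under compression as in \cite{Mu} and \cite[Section~7]{MN}. Theorem~\ref{thm:3} uses a staircase laminate in the spirit of D.~Faraco \cite{Fa}.

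Section~\ref{sec:tools} collects three standard tools, and Section~\ref{sec:lin} deals with the linear cell problem. Theorem~\ref{thm:1} and Proposition~\ref{prop:gap} are proved in Section~\ref{sec:exp}. The two examples are constructed in Section~\ref{sec:fail}.

\subsubsection*{Notation.}
$\Mm$ is the space of real $n\times n$ matrices, with Euclidean product $F:G$ and norm $|F|$. Functions on $Y$ are extended periodically. A field $\sigma$ is called divergence free if $\int_Y\sigma:\nabla\varphi=0$ for all smooth periodic $\varphi$. The symbol $C_n$ stands for constants that depend only on $n$.

\section{Rigidity, projection and truncation}\label{sec:tools}

We use the geometric rigidity estimate in the following form (see \cite{FJM} for $r=2$ and \cite{CDM} for the general case). If $U\subset\Rr^n$ is a cube or a ball, $1<r<\infty$ and $u\in W^{1,r}(U;\Rr^n)$, then there is $R\in SO(n)$ with
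\begin{equation}\label{eq:FJM}
\fint_U|\nabla u-R|^r\le C(n,r)\fint_U\dist^r(\nabla u,SO(n)).
\end{equation}

\begin{lemma}\label{lem:rig}
Let $1<r<2$, $q=r/(2-r)$ and $\lambda^{-1}\in L^q(Y)$. For $F\in\Mm$, $k\in\Nn$ and $\varphi\in W^{1,1}_\per(kY;\Rr^n)$ we have
\begin{multline*}
\dist^2(F,SO(n))+\Big(\fint_{kY}|\nabla\varphi|^r\Big)^{2/r}\\
\le C(n,r)\,\|\lambda^{-1}\|_q\fint_{kY}\lambda\dist^2(F+\nabla\varphi,SO(n)).
\end{multline*}
\end{lemma}
\begin{proof}
By H\"older's inequality and \eqref{eq:FJM}, the right-hand side bounds the quantity $(\fint_{kY}|F+\nabla\varphi-R|^r)^{2/r}$ for some rotation $R$. Since $\nabla\varphi$ has mean zero, this quantity bounds $|F-R|^2$, and the claim follows.
\end{proof}

For $X\in L^2(Y;\Mm)$ let $PX:=\nabla w$, where $w$ is a periodic solution of $\dv\sym\nabla w=\dv\sym X$. The operator $P$ is a Fourier multiplier whose symbol is smooth and $0$-homogeneous away from the origin. Hence $P$ and its adjoint $P^*$ are bounded on $L^r(Y;\Mm)$ for $1<r<\infty$. We have
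\[
PX=P\sym X,\qquad P(G+\nabla\varphi)=\nabla\varphi
\]
for constant $G$ and periodic $\varphi$. By duality, $P^*X$ is symmetric and has mean zero, $X-P^*X$ is divergence free, and $P^*X=0$ if $X$ is divergence free.

Finally we need Lipschitz truncation (see \cite[Section~6.6]{EG} or \cite[Proposition~A.1]{FJM}). For $\phi\in W^{1,1}_\per(Y;\Rr^n)$ and $M>0$ there is $\tilde\phi\in W^{1,\infty}_\per(Y;\Rr^n)$ with
\begin{equation}\label{eq:trunc}
|\nabla\tilde\phi|\le C_nM,\qquad\big|Y\cap\{\nabla\tilde\phi\ne\nabla\phi\}\big|\le\frac{C_n}M\int_{Y\cap\{|\nabla\phi|>M\}}|\nabla\phi| .
\end{equation}
Periodicity is preserved because both the maximal function and McShane's extension commute with translations.

\section{Approximate correctors and stresses for the linear cell problem}\label{sec:lin}

In this section $\|\lambda^{-1}\|_{10}\|\Lambda\|_{10}\le K$ and $|G|=1$. Constants $C$ depend only on $n$ and $K$, and constants $c>0$ only on $n$. Our aim is the following statement.

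\begin{proposition}\label{prop:lin}
For every $J\in\Nn$ there are $\phi_J\in W^{1,\infty}_\per(Y;\Rr^n)$, a divergence free $\sigma_J\in L^4(Y;\Mm)$ and $g_J\in L^2(Y)$ such that
\begin{gather}
\|G+\nabla\phi_J\|_\infty+\|\sigma_J\|_4\le Ce^J,\label{eq:size}\\
\sigma_J(y):X\le g_J(y)\,Q(y,X)^{1/2}\qquad\text{for a.e.\ $y$ and all }X\in\Mm,\label{eq:polar}\\
\int_YQ(y,G+\nabla\phi_J)\le\Qhom(G)+Ce^{-cS(J)},\label{eq:primal}\\
\int_Y\big(2\sigma_J:G-g_J^2\big)\ge\Qhom(G)-Ce^{-cS(J)}.\label{eq:dual}
\end{gather}
\end{proposition}

By H\"older's inequality and the boundedness of $P$, the cell energy controls $\|\nabla\varphi\|_{3/2}$. It is convex and lower semicontinuous, so it has a minimizer $\phi\in W^{1,1}_\per(Y;\Rr^n)$. Write $Q(y,X)=\mathbb L(y)X:X$ with symmetric $\mathbb L(y)$, and set
\[
E:=G+\nabla\phi,\qquad\sigma:=\mathbb LE,\qquad f:=Q(\cdot,E)^{1/2}.
\]
Then $\|f\|_2^2=\Qhom(G)\le K$ and
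\begin{equation}\label{eq:pointwise}
|\sym E|\le\lambda^{-1/2}f,\qquad|\sigma:X|\le f\,Q(\cdot,X)^{1/2},\qquad|\sigma|\le\Lambda^{1/2}f .
\end{equation}
The Euler--Lagrange equation reads
\begin{equation}\label{eq:EL}
\int_Y\sigma:\nabla\psi=0\qquad\text{for all }\psi\in W^{1,1}_\per(Y;\Rr^n)\text{ with }\int_YQ(y,\nabla\psi)<\infty .
\end{equation}
Both $\phi$ and all $\psi\in W^{1,4}_\per$ are admissible. In particular, $\sigma$ is divergence free and $\int_Y\sigma:G=\|f\|_2^2$.

We decompose $Y$ according to the size of $f$, $\lambda^{-1}$ and $\Lambda$. For $j\ge1$ let
\[
\alpha_j:=\inf_{q\ge10}\big(e^{j/q}\|\lambda^{-1}\|_q\big)^{1/2},\qquad\beta_j:=\inf_{q\ge10}\big(e^{j/q}\|\Lambda\|_q\big)^{1/2},
\]
and put $\kappa_j:=\alpha_j\beta_j$ and $s_l:=\sum_{j=1}^l\kappa_j^{-1}$. We have $1\le\alpha_j\le\alpha_{j+1}\le e^{1/20}\alpha_j$, and likewise for $\beta_j$. The choice $q=j$ for $j\ge10$ gives
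\begin{equation}\label{eq:sS}
s_J\ge e^{-1}(S(J)-9).
\end{equation}
Let $f^*$ be the non-increasing rearrangement of $f$, and $f_j:=f^*(e^{-j})$. Define $U_0:=Y$ and
\[
U_j:=Y\cap\big(\{f>f_j\}\cup\{\lambda^{-1/2}>\alpha_j\}\cup\{\Lambda^{1/2}>\beta_j\}\big),\qquad\chi_j:=\one_{Y\setminus U_j}.
\]
These sets decrease, and $|U_j|\le3e^{-j}$ by Chebyshev's inequality. Further, set
\[
w_0:=1,\qquad w_j:=e^{-j/2}f_j,\qquad\tau_l:=\sum_{j\ge l}w_j^2,\qquad v_l:=\sum_{j\ge0}e^{-|j-l|/5}w_j .
\]
Since $f^*\ge f_j$ on $(e^{-j-1},e^{-j})$, we have for $l\ge1$
\begin{equation}\label{eq:tau}
\tau_l\le2\int_0^{e^{-l}}(f^*)^2\le2\int_{U_l}f^2+2w_l^2,\qquad\tau_0\le1+2K .
\end{equation}

On $U_{j-1}\setminus U_j$ there holds $|\sym E|\le\alpha_je^{j/2}w_j$ and $|\sigma|\le\beta_je^{j/2}w_j$. We sum the norms over these sets, using $\alpha_j\le\alpha_l$ for $j\le l$ and $\alpha_j\le e^{(j-l)/20}\alpha_l$ for $j>l$, and the same for $\beta_j$. This gives
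\begin{equation}\label{eq:split}
\begin{aligned}
\|\chi_l\sym E\|_4&\le C_n\alpha_lv_le^{l/4},&\quad\|(1-\chi_l)\sym E\|_{4/3}&\le C_n\alpha_lv_le^{-l/4},\\
\|\chi_l\sigma\|_4&\le C_n\beta_lv_le^{l/4},&\quad\|(1-\chi_l)\sigma\|_{4/3}&\le C_n\beta_lv_le^{-l/4}.
\end{aligned}
\end{equation}
Consequently $\nabla\phi=X_l+X_l'$, where $X_l:=P(\chi_lE)$ and $X_l':=P((1-\chi_l)E)$ satisfy
\begin{equation}\label{eq:X}
\|X_l\|_4\le C_n\alpha_lv_le^{l/4},\qquad\|X_l'\|_{4/3}\le C_n\alpha_lv_le^{-l/4}.
\end{equation}
We also note that $v_le^{l/4}\ge1=|G|$, because $w_0=1$.

\begin{lemma}[Decay of the energy]\label{lem:decay}
There is $c_0=c_0(n)>0$ with $\sum_{l\ge1}e^{2c_0s_l}v_l^2\le C$.
\end{lemma}
\begin{proof}
The gradient $X_l'=\nabla\phi-X_l$ is admissible in \eqref{eq:EL}. Together with \eqref{eq:split} and \eqref{eq:X} this yields
\[
\int_{U_l}f^2=\int_{U_l}\sigma:(G+X_l+X'_l)=\int_{U_l}\sigma:(G+X_l)-\int_{Y\setminus U_l}\sigma:X_l'\le C_n\kappa_lv_l^2 .
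\]
Hence $\tau_l\le C_n\kappa_lv_l^2$ for $l\ge1$, by \eqref{eq:tau}.

Let $c_0\le\frac1{20}$, $m\in\Nn$, $\Theta_0:=1$ and $\Theta_l:=\exp(2c_0s_{\min\{l,m\}})$. Then $\Theta_l-\Theta_{l-1}\le2c_0\Theta_l/\kappa_l$ and $\Theta_l\le e^{|l-j|/10}\Theta_j$. Since $v_l^2\le C_n\sum_je^{-|j-l|/5}w_j^2$, we obtain
\[
\sum_{l\ge1}\Theta_lv_l^2\le C_n\sum_{j\ge0}\Theta_jw_j^2=C_n\Big(\tau_0+\sum_{l\ge1}(\Theta_l-\Theta_{l-1})\tau_l\Big)\le C_n\tau_0+C_nc_0\sum_{l\ge1}\Theta_lv_l^2 .
\]
All sums are finite, because $(\Theta_l)$ is bounded. For small $c_0$ we absorb the last term and let $m\to\infty$.
\end{proof}

The next lemma says that errors made at different levels are almost orthogonal. We write $[Z]_l:=\max\{e^{-l/4}\|Z\|_4,\ e^{l/4}\|Z\|_{4/3}\}$.

\begin{lemma}\label{lem:orth}
Let $\delta_1,\dots,\delta_J\ge0$. If $[Z_l]_l\le\alpha_lv_l$ for all $l$, then
\[
\Big\|\Lambda^{1/2}\sum_{l=1}^J\delta_lZ_l\Big\|_2^2\le C_n\sum_{l=1}^J(\delta_l\kappa_lv_l)^2 .
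\]
If instead $[Z_l]_l\le\beta_lv_l$, the same bound holds with $\lambda^{-1/2}$ in place of $\Lambda^{1/2}$.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first claim. Interpolation gives $\|Z_l\|_r\le\alpha_lv_le^{l/2-l/r}$ for $\frac43\le r\le4$. Choose $q=q(l)\ge10$ with $\|\Lambda^{1/2}\|_{2q}\le2\beta_le^{-l/(2q)}$. For $t\in\{\frac32,3\}$, H\"older's inequality with $\frac1r=\frac1t-\frac1{2q}\in[\frac14,\frac34]$ shows that $\|\Lambda^{1/2}Z_l\|_t\le2\kappa_lv_le^{l/2-l/t}$. For $l\le i$ it follows that
\[
\int_Y\Lambda|Z_l||Z_i|\le\|\Lambda^{1/2}Z_l\|_3\|\Lambda^{1/2}Z_i\|_{3/2}\le4e^{-(i-l)/6}\kappa_lv_l\,\kappa_iv_i .
\]
Multiply by $\delta_l\delta_i$ and sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
\step1 (The weights). Let
\[
N:=\sum_{l=1}^J\frac{e^{c_0s_l}}{\kappa_l},\qquad\delta_l:=\frac{e^{c_0s_l}}{N\kappa_l},
\]
so that $\sum_{l=1}^J\delta_l=1$. We have $N\ge\int_0^{s_J}e^{c_0s}\,ds$ and $N\ge1/\kappa_1\ge1/C$. Hence $e^{c_0s_J}\le CN$. By \eqref{eq:sS} and Lemma~\ref{lem:decay},
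\begin{equation}\label{eq:N}
\frac1N\le Ce^{-cS(J)},\qquad\sum_{l=1}^J(\delta_l\kappa_lv_l)^2\le\frac C{N^2}.
\end{equation}

\step2 (The corrector). Let $M_l:=C_1\alpha_lv_le^{l/2}$ with $C_1\ge1$. Apply \eqref{eq:trunc} with $M=M_l$, call the resulting map $\phi^{(l)}$, and let $V_l:=Y\cap\{\nabla\phi^{(l)}\ne\nabla\phi\}$. Where $|\nabla\phi|>M_l$ we have
\[
\frac{|\nabla\phi|}{M_l}\le\Big(\frac{2|X_l|}{M_l}\Big)^4+\Big(\frac{2|X_l'|}{M_l}\Big)^{4/3}.
\]
So \eqref{eq:X} gives $|V_l|\le e^{-l}$, if $C_1=C_1(n)$ is large enough. The field $Z_l:=(G+\nabla\phi^{(l)})\one_{V_l}$ is bounded by $C_nM_l$, and therefore $[Z_l]_l\le C_n\alpha_lv_l$. For $\phi_J:=\sum_l\delta_l\phi^{(l)}$ we get
\[
G+\nabla\phi_J=\Big(1-\sum_l\delta_l\one_{V_l}\Big)E+\sum_l\delta_lZ_l .
\]
The factor in front of $E$ lies in $[0,1]$. Thus $Q(\cdot,G+\nabla\phi_J)^{1/2}\le f+\Lambda^{1/2}|\sum_l\delta_lZ_l|$. By Lemma~\ref{lem:orth} and \eqref{eq:N}, the $L^2$-norm of the right-hand side is at most $\|f\|_2+C/N$. This proves \eqref{eq:primal}.

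\step3 (The stress). Since $P^*\sigma=0$, we have
\[
Z_l':=P^*(\chi_l\sigma)=-P^*((1-\chi_l)\sigma),
\]
and \eqref{eq:split} shows that $[Z_l']_l\le C_n\beta_lv_l$. Define
\[
\sigma_J:=\sum_l\delta_l(\chi_l\sigma-Z_l'),\qquad g_J:=f+\lambda^{-1/2}\Big|\sum_l\delta_lZ_l'\Big| .
\]
The field $\sigma_J$ is divergence free. As the $Z_l'$ are symmetric, \eqref{eq:polar} follows from \eqref{eq:pointwise} and $|\sym X|^2\le\lambda^{-1}Q(\cdot,X)$. Lemma~\ref{lem:orth} gives $\|g_J\|_2\le\|f\|_2+C/N$. The $Z'_l$ have mean zero, and $\delta_l\beta_lv_l\le C/N$ by \eqref{eq:N}. Hence
\[
\int_Y\sigma_J:G\ge\|f\|_2^2-\sum_l\delta_l\|(1-\chi_l)\sigma\|_{4/3}\ge\|f\|_2^2-\frac CN\sum_le^{-l/4},
\]
and \eqref{eq:dual} follows. Finally, \eqref{eq:size} holds because $v_l\le C$ and $\alpha_l+\beta_l\le Ce^{l/20}$.
\end{proof}

\section{Expansion of the homogenized energy. Proofs of Theorem~\ref{thm:1} and Proposition~\ref{prop:gap}}\label{sec:exp}

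\begin{proof}[Proof of Theorem~\ref{thm:1}]
We begin with b). We replace $G$ by $hG$ with $|G|=1$ and $h>0$, and use the objects of Proposition~\ref{prop:lin}. It suffices to bound $\Wh\infty$ from above and $\Wh1$ from below.

\step1 (Upper bound). With the test function $h\phi_J$, condition (D2), \eqref{eq:size} and \eqref{eq:primal} give
\[
h^{-2}\Wh\infty(\id+hG)\le\Qhom(G)+Ce^{-cS(J)}+Ce^{2J}\omega(Ce^Jh).
\]

\step2 (Lower bound). Let $k\in\Nn$, $\psi\in W^{1,1}_\per(kY;\Rr^n)$, $D:=G+\nabla\psi$ and
\[
\mathcal E:=h^{-2}\fint_{kY}W(y,\id+hD).
\]
We may assume $\mathcal E\le\Qhom(G)\le K$. Then (D1) and Lemma~\ref{lem:rig} yield $\fint_{kY}|D|^{3/2}\le C$. The field $\sigma_J\in L^4$ is $Y$-periodic and divergence free. Averaging $\psi$ over its integer translates, we therefore find
\[
\int_Y\sigma_J:G=\fint_{kY}\sigma_J:D .
\]
Let $M:=e^{16J}$. Where $|D|\le M$, \eqref{eq:polar} and (D2) imply
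\[
2\sigma_J:D\le g_J^2+Q(y,D)\le g_J^2+h^{-2}W(y,\id+hD)+\Lambda M^2\omega(hM).
\]
For the remaining points we use H\"older's inequality:
\[
\fint_{kY}|\sigma_J||D|\one_{\{|D|>M\}}\le\|\sigma_J\|_4\Big(M^{-1/6}\fint_{kY}|D|^{3/2}\Big)^{3/4}\le Ce^JM^{-1/8}=Ce^{-J}.
\]
Since $W\ge0$, we arrive at
\[
\mathcal E\ge\int_Y(2\sigma_J:G-g_J^2)-Ce^{-J}-Ce^{32J}\omega(e^{16J}h).
\]
In view of \eqref{eq:dual} and $S(J)\le J$, this completes the proof of b).

\step3 (Conclusion). Under (C) all moments of $\lambda^{-1}$ and $\Lambda$ are finite, so b) applies. Letting $J\to\infty$ in \eqref{eq:primal} gives $\Qh\infty=\Qh1$. To get \eqref{eq:comm}, divide \eqref{eq:est} by $|G|^2$, let $G\to0$, and then let $J\to\infty$.

For c) choose $J:=\lceil\frac\beta{100}\log\frac1h\rceil$. For small $h$ the second term in the bracket of \eqref{eq:est} is at most $Ce^{48J}h^\beta\le Ce^{-J}\le Ce^{-S(J)}$. The terms of the series $S$ are non-increasing, so $S(J)\ge\frac\beta{100}S(\log\frac1h)$.
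\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
For a fixed Lipschitz map $\varphi$, (D2) gives
\[
h_i^{-2}\int_YW(y,\id+h_i(G_i+\nabla\varphi))\to\int_YQ(y,G+\nabla\varphi).
\]
This proves the upper bound. For the lower bound let $D_i=G_i+\nabla\psi_i$ be competitors on $k_iY$ whose scaled energies $\mathcal E_i:=h_i^{-2}\fint_{k_iY}W(y,\id+h_iD_i)$ converge to a finite limit. By Lemma~\ref{lem:rig}, $\fint_{k_iY}|D_i|^r$ is bounded for $r:=2q/(q+1)>1$. Choose $M_i\to\infty$ so slowly that $M_i^2\omega(h_iM_i)\to0$, and put $D_i':=D_i\one_{\{|D_i|\le M_i\}}$. Then
\[
\fint_{k_iY}Q(y,D_i')\le\mathcal E_i+o(1),\qquad\fint_{k_iY}|D_i-D_i'|\to0 .
\]
Average $D_i$ and $D_i'$ over their $k_i^n$ integer translates. The averages are $Y$-periodic and bounded in $L^r(Y)$. Along a subsequence they have a common weak limit $G+\nabla\phi$ with $\phi\in W^{1,r}_\per(Y;\Rr^n)$. Jensen's inequality and weak lower semicontinuity give $\lim\mathcal E_i\ge\int_YQ(y,G+\nabla\phi)\ge\Qh1(G)$. The last assertion follows from the compactness of the unit sphere in $\Mm$.
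\end{proof}

\section{Sharpness of the condition and of the rate}\label{sec:fail}

\subsection{Counterexample I: Buckling at all scales. Proof of Theorem~\ref{thm:2}}

The composite consists of stiff columns in a soft matrix. The columns run in the direction $e_2$, and their width shrinks to zero near a product of two Cantor sets. They still carry a tensile load. Under compression, suitable slender parts of the columns bend at almost no cost. The weight will depend only on $(y_1,y_2)$ and on a parameter $\epsilon\in(0,1)$, which is fixed at the end. In the proof, constants do not depend on $\epsilon$.

\step1 (Scales and Cantor sets). Join the points $(\lfloor\log_4A_q\rfloor,\lfloor\log_4B_q\rfloor)$, $q\in\Nn$, by a monotone lattice path that starts at $(0,0)$. Let $I_i\subset\Nn$ be the set of its steps in direction $i\in\{1,2\}$, and put $N_{i,m}:=2^{\#(I_i\cap[1,m])}$. Then $N_{1,m}N_{2,m}=2^m$, and for each $q$ there is $m(q)\ge0$ with
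\[
N_{1,m(q)}^2\le A_q<4N_{1,m(q)}^2,\qquad N_{2,m(q)}^2\le B_q<4N_{2,m(q)}^2 .
\]
The numbers $n_m:=\#\{q:m(q)\le m\}$ satisfy $n_m\ge q$ for $m\ge m(q)$, and
\[
\sum_m2^{-m}n_m\le2\sum_q2^{-m(q)}\le8\sum_q(A_qB_q)^{-1/2}<\infty .
\]
Define $\ell_0:=1$ and, for $m\ge1$,
\[
\ell_m:=e^{-2n_m-m-4}\,\ell_{m-1},\qquad\rho_m:=2^{m/2}\ell_m\le\tfrac1{50}\ell_{m-1}.
\]
For $r\in(\ell_m,\ell_{m-1}]$ let $N_i(r):=N_{i,m}$. The functions $N_i$ are non-increasing, they change at most by a factor $2$ when $r$ is doubled, and
\begin{equation}\label{eq:finite}
\int_0^1\frac{dr}{rN_1(r)N_2(r)}=\sum_{m\ge1}2^{-m}(2n_m+m+4)<\infty .
\end{equation}

Consider the closed null sets
\[
\Cc_i:=\Zz+\Big\{\tfrac12\sum_{m\in I_i}\eta_m\ell_{m-1}:\ \eta_m\in\{0,1\}\Big\},\qquad d_i:=\dist(\cdot,\Cc_i).
\]
Let $\Cc_{i,m}\subset\Cc_i$ consist of the points with $\eta_j=0$ for $j>m$. This set has $N_{i,m}$ points per period, their mutual distances are at least $\ell_{m-1}/2$, and $\Cc_i\subset\Cc_{i,m}+[0,\ell_m]$. Let $\nu$ be the periodic measure on $\Cc_1$ obtained by choosing the $\eta_m$ independently and uniformly. For $0<r\le1$ and all $t$ we have
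\begin{gather}
|[0,1)\cap\{d_i\le r\}|\le3rN_i(r),\qquad\nu([t-r,t+r])\le\frac C{N_1(r)},\label{eq:cantor1}\\
\#\big(\Cc_{2,M}\cap[t-r,t]\big)\le\frac{CN_{2,M}}{N_2(r)}\qquad\text{if }r>\ell_M .\label{eq:cantor2}
\end{gather}
Indeed, for $r\in(\ell_m,\ell_{m-1}]$ an interval of length $2r$ meets at most five of the intervals $c+[0,\ell_m]$, $c\in\Cc_{i,m}$. For such $r$ the set $\Cc_i$ has at most $N_{i,m}$ gaps of length $\ge2r$ per period. So $d_i$ takes the value $r$ at most $2N_i(r)$ times per period, and for measurable $\Phi\ge0$
\begin{equation}\label{eq:coarea}
\int_0^1\Phi(d_i(t))\,dt\le2\int_0^{1/2}\Phi(r)N_i(r)\,dr .
\end{equation}

\step2 (The weight). We modify the identity map of $[0,\infty)$ by inserting, for each $m\ge1$, a plateau of length $\rho_m$ at height $\ell_m$:
\[
g_0(r):=\sup\Big\{x\ge0:\ x+\sum_{m\ge1:\ \ell_m<x}\rho_m\le r\Big\}.
\]
The $m$-th plateau starts at $\ell_m+\sum_{j>m}\rho_j\le2\ell_m$. Thus $g_0$ is non-decreasing and $1$-Lipschitz, $0<g_0(r)\le r$ for $r>0$, and
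\begin{equation}\label{eq:plateau}
g_0\le\ell_m\ \text{ on }[0,\rho_m],\qquad g_0=\ell_m\ \text{ on }[2\ell_m,\rho_m].
\end{equation}
Let $g:=g_0\circ d_2$ and $\Sigma:=\{y:d_1(y_1)\le g(y_2)\}$. Up to a null set we define
\[
\mu(y):=\begin{cases}N_2(g(y_2))^2&\text{if }y\in\Sigma,\\ \epsilon\,N_1(d_1(y_1))^{-2}&\text{if }y\notin\Sigma.\end{cases}
\]
If $\mu(y)>N_{2,m}^2$ or $\epsilon/\mu(y)>N_{1,m}^2$, then $d_1(y_1)\le\ell_m$. For $m\ge m(q)$ the set of such $y\in Y$ has measure at most $3\cdot2^m\ell_m\le3e^{-2q(m-m(q))}$. Since $N_{2,m+1}^2\le4^{m+1-m(q)}B_q$, we get
\[
\|\mu\|_q^q\le B_q^q\Big(1+3\cdot4^q\sum_{j\ge0}(4e^{-2})^{qj}\Big)\le(CB_q)^q .
\]
In the same way $\|\mu^{-1}\|_q\le C\epsilon^{-1}A_q$. So \eqref{eq:mom} holds for every fixed $\epsilon$. If $(B_q)$ is bounded, then $I_2$ is finite and $\mu$ is bounded.

\step3 (Tension). Let $h>0$, let $\varphi$ be smooth and $kY$-periodic, and set $u(y):=(\id+hH)y+\varphi(y)$ and $\mathsf d:=\dist(\nabla u,SO(n))$. We claim that
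\begin{equation}\label{eq:tension}
\fint_{kY}\mu\,\mathsf d^2\ge c_1h^2
\end{equation}
with $c_1>0$ independent of $\epsilon$, $h$, $k$ and $\varphi$.

For $z\in\Cc_1\times\{0\}\times\Rr^{n-2}$ and $t\notin\Cc_2$ let $U(z,t)$ be the ball with center $z+te_2$ and radius $g(t)/2$. For $y\in U(z,t)$ we have $g(t)/2\le g(y_2)\le2g(t)$, and hence $y\in\Sigma$. The function
\[
\bar u_z(t):=\fint_{\{|\xi|<1\}}u\big(z+te_2+\tfrac12g(t)\xi\big)\,d\xi
\]
is Lipschitz, and $\bar u_z(k)-\bar u_z(0)=k(1+h)e_2$. Its derivative is the average of $\nabla u\,(e_2+\frac12g'(t)\xi)$. If we replace $\nabla u$ by a constant rotation, this average has length one, because $\xi$ has mean zero. So \eqref{eq:FJM} gives
\[
|\bar u_z'(t)|\le1+C\Big(\fint_{U(z,t)}\mathsf d^2\Big)^{1/2}\qquad\text{for a.e. }t .
\]
We integrate over $(0,k)$ and apply the Cauchy--Schwarz inequality with the weight $\gamma:=g\,N_1(g)N_2(g)^2$:
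\begin{equation}\label{eq:line}
h^2\le C\Big(\int_0^1\frac{dt}{\gamma(t)}\Big)\fint_0^k\gamma(t)\fint_{U(z,t)}\mathsf d^2\,dy\,dt .
\end{equation}
The first factor is finite. Indeed, \eqref{eq:coarea}, $N_2(r)\le N_2(g_0(r))$ and the definition of $g_0$ give
\[
\int_0^1\frac{dt}{\gamma}\le2\int_0^{1/2}\frac{dr}{g_0N_1(g_0)N_2(g_0)}\le2\int_0^1\frac{dx}{xN_1(x)N_2(x)}+2\sum_{m\ge1}\frac{\rho_m}{2^m\ell_m},
\]
and we use \eqref{eq:finite} and $\rho_m=2^{m/2}\ell_m$.

Now average \eqref{eq:line} over $(z_1,z_3,\dots,z_n)\in[0,k)^{n-1}$ with respect to $\nu\otimes\mathcal L^{n-2}$, and apply Fubini's theorem on the torus $\Rr^n/k\Zz^n$. Fix $y\in\Sigma$ and write $r=g(y_2)$. By \eqref{eq:cantor1}, the pairs $(z,t)$ with $y\in U(z,t)$ have measure at most $Cr^{n-1}/N_1(r)$. For these pairs $\gamma(t)/|U(z,t)|\le Cr^{1-n}N_1(r)N_2(r)^2$. The product of the two bounds is $C\mu(y)$, which proves \eqref{eq:tension}.

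All moments of $\mu$ are finite. Therefore \eqref{eq:tension} extends by density to $\varphi\in W^{1,p}_\per$ for $p>2$, and to $p=2$ if $\mu$ is bounded. By \eqref{eq:comparable}, the right-hand side of \eqref{eq:fail} is at least $c_1/a$.

\step4 (Compression: the test function). We work in the plane and extend all displacements trivially to $\Rr^n$. Let $\vartheta\in C_c^\infty((\frac12,1))$ be non-zero and odd about $\frac34$, with $\|\vartheta\|_{C^1}\le\delta\le1$. Let $R(t)$ be the rotation by the angle $\vartheta(t)$, and
\[
V(x):=\int_0^{x_2}R(t)e_2\,dt+x_1R(x_2)e_1-x,\qquad\theta:=\int_0^1(1-\cos\vartheta)\,dt\in(0,\delta].
\]
Then $V=0$ for $x_2\le\frac12$, $V=-\theta e_2$ for $x_2\ge1$, and
\begin{equation}\label{eq:bend}
\id+\nabla V(x)=R(x_2)+x_1R'(x_2)e_1\otimes e_2 .
\end{equation}

Let $M\ge6$, $\rho:=\rho_M$ and $h=h_M:=\theta\rho N_{2,M}$. Note that $h_M\to0$ as $M\to\infty$, and that $N_i(\rho)=N_{i,M}$. With $\zeta(t):=\min\{1,\max\{0,t\}\}$ and $D=D(y_1):=\max\{d_1(y_1),\rho\}$ we set
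\[
v^0(y):=-\theta\rho\sum_{c\in\Cc_{2,M}}\Big(\zeta\Big(\frac{y_2-c}{D(y_1)}\Big)-\one_{\{c<0\}}\Big)e_2 .
\]
The sum is locally finite, and $v^0+hy_2e_2$ is Lipschitz and $Y$-periodic.

The boxes $(c_1,c_2)+\rho([-1,1]\times[0,1])$ with $c_i\in\Cc_{i,M}$ are pairwise disjoint. In each of them $D=\rho$, and $v^0=-\theta\rho\,\zeta(x_2)e_2+\text{const}$, where $x:=(y_1-c_1,y_2-c_2)/\rho$. Fix $\chi\in C_c^\infty((-1,1))$ with $\chi=1$ on $[-\frac12,\frac12]$. Define
\[
v:=v^0+\rho\,\chi(x_1)\big(V(x)+\theta\zeta(x_2)e_2\big)
\]
in the boxes, and $v:=v^0$ elsewhere. The added term vanishes on the boundary of each box. So $\varphi:=v+hy_2e_2$ is an admissible Lipschitz test function for $\id-hH$, and $\id-hH+\nabla\varphi=\id+\nabla v$.

By \eqref{eq:cantor2} we have $|\nabla v^0|\le Ch/(DN_2(D))$. Moreover $h/(DN_2(D))\le\theta$, because $D\in(\ell_m,\ell_{m-1}]$ implies $\rho/D\le50^{m-M}$ and $N_{2,M}/N_2(D)\le2^{M-m}$. Hence $|\nabla v|\le C\delta$ with an absolute constant $C$. We fix $\delta$ and $\vartheta$ such that $|\nabla v|\le1/a$. From now on constants may depend on $\vartheta$. Since $h/(DN_2(D))=\theta$ in the boxes, we have everywhere
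\begin{equation}\label{eq:gradv}
|\nabla v(y)|\le\frac{Ch}{DN_2(D)}\,\one_{\{d_2(y_2)\le D(y_1)\}} .
\end{equation}

\step5 (Compression: the energy). Outside $\Sigma$ we have $\mu\le\epsilon N_1(D)^{-2}$. By \eqref{eq:gradv}, \eqref{eq:cantor1}, \eqref{eq:coarea} and \eqref{eq:finite},
\begin{align*}
\int_{Y\setminus\Sigma}\mu|\nabla v|^2&\le C\epsilon h^2\int_0^1\frac{dy_1}{DN_1(D)^2N_2(D)}\\
&\le C\epsilon h^2\Big(2^{-M}+\int_\rho^1\frac{dr}{rN_1(r)N_2(r)}\Big)\le C\epsilon h^2 .
\end{align*}

For a.e.\ $y\in\Sigma$ with $\nabla v(y)\ne0$ there is $c_2\in\Cc_{2,M}$ with $0<y_2-c_2<D(y_1)$. Then
\[
d_1(y_1)\le g(y_2)\le d_2(y_2)<D(y_1).
\]
This forces $D(y_1)=\rho$, and \eqref{eq:plateau} gives $d_1(y_1)\le g(y_2)\le\ell_M$. So $y$ lies in one of the boxes, with $|x_1|\le2\ell_M/\rho=2^{1-M/2}\le\frac14$. There $\nabla v(y)=\nabla V(x)$, and by \eqref{eq:bend}
\[
\dist^2(\id+\nabla v(y),SO(n))\le C2^{-M}.
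\]
Furthermore $x_2\ge\frac12$, since otherwise $\nabla V(x)=0$. Thus $2\ell_M\le\rho/2-\ell_M\le d_2(y_2)\le\rho$. By \eqref{eq:plateau} we get $g(y_2)=\ell_M$, and hence $\mu(y)\le4N_{2,M}^2$. There are $2^M$ boxes per period, and in each of them these points fill an area of at most $4\ell_M\rho$. Altogether
\[
\int_{Y\cap\Sigma}\mu\dist^2(\id+\nabla v,SO(n))\le C\ell_M\rho N_{2,M}^2\le C2^{-M/2}h^2 .
\]
By \eqref{eq:comparable} we conclude that
\[
h_M^{-2}\Wh\infty(\id-h_MH)\le Ca(\epsilon+2^{-M/2}).
\]
Choosing $\epsilon$ with $Ca\epsilon<c_1/a$ gives \eqref{eq:fail}.\qed

\subsection{Counterexample II: A staircase laminate. Proof of Theorem~\ref{thm:3}}

We construct a uniaxial strain $\mathsf eH$ and a uniaxial stress $\mathsf sH$ that solve the linear cell problem up to an arbitrarily small error. A controlled part of their energy will sit in a small core, where the strain is too large for linearization.

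\step1 (Parameters). For $j\ge0$ we now set
\[
\alpha_j:=\inf_{q\in\Nn}\big(2^{j/(2q)}A_q\big)^{1/2},\qquad\beta_j:=\inf_{q\in\Nn}\big(2^{j/(2q)}B_q\big)^{1/2},
\]
and $\gamma_j:=1/(2\alpha_j\beta_j)\le\frac12$, $m_j^*:=\beta_j/\alpha_j$. From one index to the next, $\alpha_j$ and $\beta_j$ increase at most by the factor $2^{1/4}$. Note that $m_0^*\ge A_1^{-1/2}$.

Let $t_q:=(A_qB_q)^{-1/2}$. This sequence is non-increasing, so $\gamma_j\le\sup_qt_q2^{-j/(4q)}$ and $q^2t_q\le2\sum_{i\le q}it_i$. For $q\ge j$ we use $t_q\le t_j$, and for $q<j$ we use $2^{-j/(4q)}\le C(q/j)^2$. This gives $\gamma_j\le Cj^{-2}\sum_{i\le j}it_i$ for $j\ge1$.

Let $J$ be the smallest integer with $(5/4)^J\ge3h^{-2}$. Then $J\le C\lfloor\log\frac1h\rfloor$, and
\begin{equation}\label{eq:gamma}
\sum_{j<J}\gamma_j\le1+C\sum_{q\le J}t_q\le1+C\sum_{q\le\log(1/h)}t_q .
\end{equation}

\step2 (The laminate). We start with $V_0:=Y$, $\mathsf e:=1$ and $\mathsf s:=m_0^*$. Suppose that $V_j$ is a finite union of dyadic boxes with $|V_j|=2^{-j}$, on which $\mathsf e$ and $\mathsf s$ have constant values $\mathsf e_j,\mathsf s_j>0$. Put $m_j:=\mathsf s_j/\mathsf e_j$, and let $r_j(t):=\operatorname{sign}\sin(2^{k_j}\pi t)$ with a large integer $k_j$.
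\begin{itemize}
\item If $m_j\le m_j^*$, multiply $\mathsf s$ on $V_j$ by $1+(1-\gamma_j)r_j(y_1)$.
\item If $m_j>m_j^*$, multiply $\mathsf e$ on $V_j$ by $1+(1-\gamma_j)r_j(y_2)$.
\end{itemize}
In both cases let $V_{j+1}$ be the half of $V_j$ on which $r_j=1$. We stop at $j=J$ and define $\mu:=\mathsf s/\mathsf e$. The joint distribution of $\mathsf e$ and $\mathsf s$ does not depend on the $k_j$. Each step preserves the integral of $\mathsf s\mathsf e$, so
\[
\int_Y\mu\,\mathsf e^2=\int_Y\mu^{-1}\mathsf s^2=m_0^* .
\]

We have $m_{j+1}=(2-\gamma_j)^{\pm1}m_j$ with $2-\gamma_j\in[\frac32,2]$, and $m_{j+1}^*/m_j^*\in[2^{-1/4},2^{1/4}]$. By induction $m_j/m_j^*\in[\frac13,3]$. On $V_j\setminus V_{j+1}$ the weight $\mu$ equals $\gamma_jm_j$ or $m_j/\gamma_j$, and on $V_J$ it equals $m_J$. With $V_{J+1}:=\emptyset$ this shows that
\[
\tfrac16\alpha_j^{-2}\le\mu\le6\beta_j^2\qquad\text{on }V_j\setminus V_{j+1},\quad0\le j\le J .
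\]
Hence $\|\mu\|_q^q\le(6B_q)^q\sum_j2^{-j/2}$, and likewise for $\mu^{-1}$. This proves \eqref{eq:mom}.

The energy in the core $V_J$ is
\begin{equation}\label{eq:core}
T:=\int_{V_J}\mu\,\mathsf e^2=m_0^*\prod_{j<J}\Big(1-\frac{\gamma_j}2\Big)\ge m_0^*\exp\Big(-\sum_{j<J}\gamma_j\Big).
\end{equation}
We also have $T\ge m_0^*(3/4)^J$ and $m_J\le3\cdot2^{J/4}m_0^*$. Therefore $\mathsf e_J^2=2^JT/m_J\ge\frac13(5/4)^J$, and so $h\mathsf e_J\ge1$.

\step3 (Compatibility). Let $\psi$ be smooth and periodic, and let $r_j^{(1)}$ and $r_j^{(2)}$ be the first and second periodic primitives of $r_j$ with mean zero. Both tend to zero uniformly as $k_j\to\infty$. Hence
\[
\nabla\big(\psi\,r_j^{(1)}(y_2)e_2\big)-\psi\,r_j(y_2)H\to0\qquad\text{uniformly}.
\]
The Airy function $\Phi:=\psi\,r_j^{(2)}(y_1)$ generates the stress
\[
\partial_2^2\Phi\;e_1\otimes e_1-\partial_1\partial_2\Phi\,(e_1\otimes e_2+e_2\otimes e_1)+\partial_1^2\Phi\;e_2\otimes e_2 .
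\]
It is symmetric, divergence free and of mean zero, and its difference from $\psi\,r_j(y_1)H$ tends to zero uniformly. We apply these facts with $\psi$ close to a multiple of $\one_{V_j}$ in $L^2$, and choose $k_0,k_1,\dots$ successively. For any $\eta>0$ we obtain a periodic Lipschitz map $\varphi$ and a symmetric, divergence free field $\tau$ with mean $m_0^*H$ such that
\[
\|H+\nabla\varphi-\mathsf eH\|_2+\|\tau-\mathsf sH\|_2\le\eta .
\]

\step4 (Conclusion). We keep $h$ fixed and let $\eta\to0$. Since $\mu|\sym X|^2\ge2\tau:X-\mu^{-1}|\tau|^2$ for all $X\in\Mm$, and $\tau$ is bounded,
\[
\Qhom(H)\ge2m_0^*-\int_Y\mu^{-1}|\tau|^2=m_0^*-o(1).
\]
On the other hand $W_0(\id+tH)=\Psi(t)\le t^2$ for $t\ge0$, and $\Psi(t)\le\frac34t^2$ for $t\ge1$. We test with $h\varphi$ and use $|W_0(F)-W_0(F')|\le C_n(1+|F|+|F'|)|F-F'|$. As $h\mathsf e_J\ge1$, this gives
\[
h^{-2}\Wh\infty(\id+hH)\le h^{-2}\int_Y\mu\,\Psi(h\mathsf e)+o(1)\le m_0^*-\tfrac14T+o(1).
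\]
For small $\eta$ the difference of the two quantities is at least $T/8$. The theorem follows from \eqref{eq:core} and \eqref{eq:gamma}.\qed

\end{document}
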